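\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LPOPT}{\mathrm{LPOPT}}
\newcommand{\sta}{\mathrm{st}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A Short Proof for Online Bipartite Matching\\ in the Probe-Commit Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit bipartite matching in the probe-commit model. Borodin and MacRury showed that a configuration linear program upper bounds every adaptive probing algorithm, including those which interleave the probes of different vertices. We prove this theorem by a one-paragraph coupling: for each online vertex, rerun the algorithm with all edges of that vertex made inactive, and record which of them it probes. The distributions of these records already form the required LP solution. We then give short, complete derivations of their competitive ratios, for all downward-closed probing constraints:
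\begin{itemize}
\item $1/2$ in adversarial order and $1-1/e$ in random order, when the online vertices are drawn independently from known distributions.
\item $1/e-1/n$ in random order, when the graph is chosen by an adversary and has $n$ online vertices.
\end{itemize}
Under patience constraints, the algorithms run in polynomial time.
\end{abstract}

\section{Introduction}

In a stochastic probing problem, an algorithm can learn whether an option is available only by trying it, and its tries are limited. Chen et al.\ \cite{Chen} introduced the matching version, in which each edge exists with a known probability, each vertex tolerates a bounded number of probes, and a successful probe creates a match. Bansal et al.\ \cite{Bansal} added edge weights and posed an online bipartite variant with i.i.d.\ arrivals, for which Brubach et al.\ \cite{BSSX} later obtained a competitive ratio of $0.46$.

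Borodin and MacRury \cite{BM}, building on their work with Rakheja \cite{BMR}, raised this ratio to $1-1/e$, and also handled non-identical distributions and worst-case graphs. These results rest on one theorem \cite[Theorem 3.1]{BM}: a configuration LP, whose variables choose a probing sequence for each online vertex, upper bounds the optimal offline probing algorithm. Brubach et al.\ \cite{BGMS} independently used such an LP against a weaker benchmark, which finishes with one online vertex before it starts the next.

The difficulty is that the stronger benchmark may leave a vertex and come back to it. Borodin and MacRury deal with this by defining a relaxed probing problem and constructing a non-adaptive optimal algorithm for it, and they raise the possibility of a simpler argument. The most recent proof we know of, by Derakhshan, Ghasemi and MacRury \cite[Section 2]{DGM}, covers a more general model. It too defines a relaxed problem and then proves that this problem has an optimal policy of a special form. We show that neither step is needed.

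\section{Preliminaries}

A \textbf{stochastic graph} $G=(U,V,E)$ has offline vertices $U$, online vertices $V$ with $n:=|V|$, and edges $E=U\times V$. An edge $e$ has a weight $w_e\ge0$ and a hidden \textbf{state} $\sta(e)\in\{0,1\}$. The states are independent, and $e$ is \textbf{active} (has state $1$) with probability $p_e\in[0,1]$. Write $\partial(v)$ for the set of edges at $v$. Each $v\in V$ has a \textbf{probing constraint} $\cC_v$, which is a non-empty family of strings of distinct edges of $\partial(v)$. We assume only that deleting entries from a string of $\cC_v$ gives a string of $\cC_v$. This covers the \textbf{downward-closed} constraints of \cite{BM}, which are also closed under permutation. A \textbf{patience} constraint consists of all strings of length at most some $\ell_v$.

A \textbf{probing algorithm} adaptively probes edges to learn their states, and builds a matching $\cM$ of active edges. Its probes at $v$, in order, must form a string of $\cC_v$. On finding an active edge, it must accept or discard that edge for good before its next probe. An \textbf{online} algorithm initially knows $U$ and $n$. It learns the weights, probabilities and constraint of $v$ when $v$ arrives, and can probe $\partial(v)$ only until the next arrival.

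In the \textbf{worst-case instance model}, $G$ is arbitrary. In the \textbf{known i.d.\ instance model}, there is a known finite set $B$ of types, each specifying weights $w_{u,b}$, probabilities $p_{u,b}$ and a constraint $\cC_b$. The vertices $v_1,\dots,v_n$ have independent types, with known probabilities $r_i(b):=\PP[v_i=b]$, and each reveals its index and type on arrival. The arrival order is either fixed in advance by an oblivious adversary (\textbf{AOM}), or uniformly random and independent of everything else (\textbf{ROM}).

\subsection{Benchmark}\label{sec:benchmark}

The \textbf{offline adaptive benchmark} $\OPT(G)$ is the largest value of $\EE[w(\cM)]$ over probing algorithms which know $G$ and may probe $E$ in any order. For known i.d.\ instances the benchmark is $\EE[\OPT(G)]$.

Call an algorithm \textbf{committal} if it probes only edges with two unmatched endpoints, and accepts every active edge it finds. It is standard that this loses no generality, online or offline. Indeed, given its random seed and its history, we can tell before a probe of $e$ whether an algorithm would accept $e$ if it were active. If not, skip the probe and answer with a private coin of bias $p_e$. No edge is probed twice, so the matching has the same distribution, and the remaining probes at $v$ still form a string of $\cC_v$.

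Once its seed is fixed, a committal algorithm is a binary decision tree. We let any branch of probability zero end in a leaf. The algorithm can then be run on every vector of edge states, and it respects the probing constraints on each of them.

\section{Contributions and Techniques}

For $\bm e=(e_1,\dots,e_k)\in\cC_v$ and $u\in U$, let $\rho_u(\bm e)$ be the probability that $(u,v)$ is the first active edge of $\bm e$. That is, $\rho_u(\bm e)=p_{e_j}\prod_{i<j}(1-p_{e_i})$ if $e_j=(u,v)$, and $\rho_u(\bm e)=0$ if $(u,v)$ does not occur in $\bm e$. The configuration LP chooses a probability distribution $x_v$ on $\cC_v$ for each $v\in V$. With the abbreviation $z_{u,v}:=\sum_{\bm e\in\cC_v}\rho_u(\bm e)\,x_v(\bm e)$, it reads
\begin{equation}\label{LP}\tag{LP-config}
\text{maximize}\quad\sum_{u\in U,\,v\in V}w_{u,v}\,z_{u,v}
\qquad\text{subject to}\quad\sum_{v\in V}z_{u,v}\le1\quad\forall u\in U.
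\end{equation}
Let $\LPOPT(G)$ be its value. Our contribution is a new proof of the first theorem below. We also derive the second from it, so that the whole argument appears in one place.

\begin{theorem}[Borodin and MacRury]\label{thm:main}
Every stochastic graph satisfies $\OPT(G)\le\LPOPT(G)$.
\end{theorem}

\begin{theorem}[Borodin and MacRury]\label{thm:ratios}
There are online probing algorithms whose expected weight is at least
\begin{enumerate}
\item[(a)] $\frac12\,\EE[\OPT(G)]$ for known i.d.\ instances in the AOM;
\item[(b)] $(1-\frac1e)\,\EE[\OPT(G)]$ for known i.d.\ instances in the ROM;
\item[(c)] $(\frac1e-\frac1n)\,\OPT(G)$ for worst-case instances in the ROM.
\end{enumerate}
Under patience constraints they run in polynomial time.
\end{theorem}

With point-mass distributions, (b) is a $1-1/e$ approximation for the offline problem. The constants in (a) and (c) are known to be optimal even for one offline vertex and no probing \cite{KS,CDFS}. Polynomial running time is also asserted in \cite{BM} for arbitrary downward-closed constraints given by a membership oracle. Remark \ref{rem:oracle} shows that no algorithm can achieve this. The vertex-weighted greedy analysis and the adaptivity gap example of \cite{BM} are separate results, which we do not revisit.

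\subsection{An Overview of the Techniques}

\textbf{Proving Theorem \ref{thm:main}:}
The LP asks for a random string at $v$ which is independent of the states of $\partial(v)$. The string that the benchmark actually probes is not independent of them. However, as long as $v$ is unmatched, every probe at $v$ has received the same answer, namely ``inactive''. We can therefore supply these answers without looking at the states, and let the benchmark produce the string for us.

The proof in \cite[Section 4]{BM} instead computes the probability of each prefix of probes, derives inequalities among these probabilities, and divides by products of the form $\prod(1-p_e)$, setting aside the case $p_e=1$. It then designs a sampling procedure with the resulting marginals, verifies the procedure by induction, and evaluates the new algorithm. Lemma \ref{lem:coupling} replaces all of these steps.

\medskip\noindent\textbf{Related ideas:}
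Viewing one component of a policy in isolation, with the others treated as internal randomness, is a familiar way to justify relaxations in budgeted learning \cite{GM} and mechanism design \cite{Alaei}. Gupta et al.\ \cite{GNS} use the all-inactive path of a decision tree to bound adaptivity gaps. Goyal and Udwani \cite{GU} compare against the benchmark along sample paths, and Niazadeh and Udwani \cite{NU} apply this framework to the greedy algorithm with patience. Closest to our argument, Huang et al.\ \cite[Theorem 2]{Huang} obtain a feasible solution to a different LP from the run in which one \emph{offline} vertex never succeeds, for unit patience and a benchmark that follows the arrival order. We apply this device to an \emph{online} vertex, where it makes interleaving irrelevant.

\medskip\noindent\textbf{Defining the probing algorithms:}
Given a distribution on $\cC_v$, draw a string from it and probe its edges in order, stopping at the first active one. If this edge is $(u,v)$, we say that $v$ \textbf{proposes} to $u$. Under $x_v$, this happens with probability exactly $z_{u,v}$. It remains to decide which proposals to accept. As in \cite{BM}, we use the rules of Ezra et al.\ \cite{EFGT} for (a), Lee and Singla \cite{LS} for (b), and Kesselheim et al.\ \cite{KRTV} for (c). We claim no novelty for these rules or for the calculations behind them.

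\section{Relaxing the Offline Adaptive Benchmark via a Coupling}

Fix a committal algorithm $\cA$ and a vertex $v\in V$. Alongside the true run of $\cA$, consider the \textbf{$v$-inactive run}. It uses the same seed and the same states outside $\partial(v)$, but every probe to $\partial(v)$ is answered ``inactive''. Let $\bm Y^v\in\cC_v$ be the string of edges of $\partial(v)$ probed in this run.

\begin{lemma}\label{lem:coupling}
The string $\bm Y^v$ is independent of $(\sta(e))_{e\in\partial(v)}$. The true run matches $v$ by the first active edge of $\bm Y^v$, and leaves $v$ unmatched if there is none.
\end{lemma}

\begin{proof}
The string $\bm Y^v$ is a function of the seed and the states outside $\partial(v)$, which gives independence. The two runs receive the same answers, and so make the same probes, until they probe an active edge of $\partial(v)$. If $\bm Y^v$ has no active edge, this never happens, so the runs coincide and $v$ is unmatched. Otherwise it happens at the first active edge of $\bm Y^v$, and the true run commits to that edge.
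\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cA$ be an optimal committal algorithm with output $\cM$, and let $x_v$ be the distribution of $\bm Y^v$. By Lemma \ref{lem:coupling},
\[
\PP[(u,v)\in\cM]=\sum_{\bm e\in\cC_v}\PP[\bm Y^v=\bm e]\,\rho_u(\bm e)=z_{u,v}.
\]
Hence $\sum_v z_{u,v}=\PP[u\text{ is matched}]\le1$ for each $u\in U$. The solution is thus feasible, and its value is $\EE[w(\cM)]=\OPT(G)$.
\end{proof}

\begin{remark}
If every $p_e<1$, then $x_v$ is the distribution of the probes at $v$, conditioned on all of $\partial(v)$ being inactive. A conditional interpretation is considered in \cite[Section 3.2]{BM}, but there the conditioning event varies with the string, and the values may sum to more than $1$. Here one event serves for all strings.
\end{remark}

\begin{remark}
The same coupling proves the relaxation theorem of \cite{DGM}, where each probe also selects an action and the offline vertices have patience. Record the actions in $\bm Y^v$. The true probes at $v$ are the entries of $\bm Y^v$ up to and including the first success, or all of them if none succeeds. Thus $x_v$ reproduces the probability that each edge is probed with each action. The objective and the offline constraints of their LP then express the expected reward, numbers of matches and numbers of probes of $\cA$ itself.
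\end{remark}

\section{Known I.D. Instance Model}

The LP now chooses a distribution $x_{i,b}$ on $\cC_b$ for each index $i$ and type $b$. Writing $z_{u,i}(b):=r_i(b)\sum_{\bm e\in\cC_b}\rho_u(\bm e)\,x_{i,b}(\bm e)$ and $z_{u,i}:=\sum_b z_{u,i}(b)$, it reads
\begin{equation}\label{LPid}\tag{LP-config-id}
\text{maximize}\quad\sum_{u,i,b}w_{u,b}\,z_{u,i}(b)
\qquad\text{subject to}\quad\sum_{i=1}^n z_{u,i}\le1\quad\forall u\in U.
\end{equation}

\begin{lemma}\label{lem:id}
The value of \ref{LPid} is at least $\EE[\OPT(G)]$.
\end{lemma}

\begin{proof}
For each realization $G$, take an optimal solution $x^G$ of \ref{LP}, with edge values $z^G$. Set $x_{i,b}:=\EE[x^G_{v_i}\mid v_i=b]$, choosing it arbitrarily if $r_i(b)=0$. Then $z_{u,i}(b)=\EE[z^G_{u,v_i}\bm 1_{[v_i=b]}]$. Summing shows that this solution is feasible and has value $\EE[\LPOPT(G)]$. Now apply Theorem \ref{thm:main}.
\end{proof}

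\noindent\textbf{Algorithm 1.} Solve \ref{LPid}. When $v_i$ arrives with type $b$, let it propose using $x_{i,b}$. If it proposes to $u$, \textbf{mark} the proposal with probability $\gamma_{u,i}$, specified below. Accept the edge if the proposal is marked and $u$ is unmatched.

\medskip
The probability that $v_i$ has type $b$ and proposes to $u$ is $z_{u,i}(b)$. By Lemma \ref{lem:id}, the algorithm is therefore $c$-competitive provided that
\begin{equation}\label{eq:goal}
\PP[v_i=b\text{ and }(u,v_i)\in\cM]\ge c\cdot z_{u,i}(b)\qquad\text{for all }u,i,b.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ratios}(a)]
Relabel so that the arrival order is $v_1,\dots,v_n$, and set $\gamma_{u,i}:=1/(2-\sum_{j<i}z_{u,j})$. This lies in $[1/2,1]$ and depends only on the indices already seen. We show by induction on $i$ that \eqref{eq:goal} holds with equality for $c=1/2$. By the induction hypothesis, $u$ is unmatched when $v_i$ arrives with probability $1-\frac12\sum_{j<i}z_{u,j}=1/(2\gamma_{u,i})$. This event is independent of the type, proposal and mark of $v_i$. The left side of \eqref{eq:goal} is thus $z_{u,i}(b)\,\gamma_{u,i}/(2\gamma_{u,i})=z_{u,i}(b)/2$.
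\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratios}(b)]
Draw $n$ independent uniform times from $[0,1]$, and assign them to the arrivals in increasing order. As the arrival order is uniformly random, the times $T_1,\dots,T_n$ of $v_1,\dots,v_n$ are independent and uniform. Set $\gamma_{u,i}:=\exp(-z_{u,i}T_i)$. Then $v_j$ makes a marked proposal to $u$ before time $t$ with probability
\[
\int_0^t z_{u,j}\,e^{-z_{u,j}s}\,ds=1-e^{-z_{u,j}t}.
\]
The time, type, proposal and mark of a vertex are independent of those of the other vertices, and $u$ accepts its first marked proposal. Conditioning on $T_i=t$, the left side of \eqref{eq:goal} equals
\[
\int_0^1 z_{u,i}(b)\,e^{-z_{u,i}t}\prod_{j\ne i}e^{-z_{u,j}t}\,dt
\;\ge\; z_{u,i}(b)\int_0^1e^{-t}\,dt=\Big(1-\frac1e\Big)z_{u,i}(b).\qedhere
\]
\end{proof}

\section{Edge-weighted Worst-case Instance Model}

The bound in (c) is trivial for $n\le2$, so assume that $k:=\lfloor n/e\rfloor\ge1$. Let $v_t$ now denote the $t$-th arrival, and put $V_t:=\{v_1,\dots,v_t\}$. For $S\subseteq V$, let $x^S$ be an optimal solution of \ref{LP} for the graph induced on $U\cup S$, with edge values $z^S$ and objective value $L(S)$. We choose $x^S$ as a function of the set $S$ alone.\footnote{Sort $S$ by vertex name before calling a deterministic solver. If the vertices have no names, name the arrivals by a uniformly random permutation of $1,\dots,n$. The resulting naming of $V$ is independent of the arrival order, so we may condition on it.}

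\medskip\noindent\textbf{Algorithm 2.} Skip the first $k$ arrivals. For $t>k$, let $v_t$ propose using $x^{V_t}_{v_t}$, and accept the edge if its offline endpoint is unmatched.

\begin{proof}[Proof of Theorem \ref{thm:ratios}(c)]
For $|S|=t\ge k$, let $f_u(S)$ be the probability that $u$ is unmatched after step $t$, given $V_t=S$. We claim that $f_u(S)\ge k/t$, which is clear for $t=k$. For $t>k$, condition on $V_t=S$ and on $v_t=v$, which is uniform in $S$. The first $t-1$ steps are then distributed as they are given $V_{t-1}=S\setminus\{v\}$. Independently of these steps, $v$ proposes to $u$ with probability $z^S_{u,v}$. By induction and the LP constraint at $u$,
\[
f_u(S)=\frac1t\sum_{v\in S}f_u(S\setminus\{v\})\,(1-z^S_{u,v})\ge\frac1t\cdot\frac{k}{t-1}\cdot(t-1)=\frac kt.
\]
By the same conditioning, the expected weight gained in step $t>k$, given $V_t=S$, is
\[
\frac1t\sum_{v\in S}\sum_{u\in U}f_u(S\setminus\{v\})\,w_{u,v}\,z^S_{u,v}\ge\frac{k}{t(t-1)}\,L(S).
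\]
The restriction of $x^V$ to $V_t$ is feasible, and each vertex lies in $V_t$ with probability $t/n$. Hence $\EE[L(V_t)]\ge\frac tn\LPOPT(G)\ge\frac tn\OPT(G)$ by Theorem \ref{thm:main}. Summing over $t$, the competitive ratio is at least
\[
\frac kn\sum_{t=k+1}^n\frac1{t-1}\ge\frac kn\ln\frac nk\ge\frac kn\ge\frac1e-\frac1n.\qedhere
\]
\end{proof}

\section{Efficiency of the Algorithms}

Apart from sampling, the algorithms only need to solve \ref{LPid}, of which \ref{LP} is the point-mass case. We follow \cite{BM,BGMS} and use a standard consequence of the ellipsoid method \cite[Chapter 6]{GLS}. Suppose a rational LP has a finite optimum, and its dual has polynomially many variables, constraints of polynomial bit size, and a polynomial time separation algorithm. Then an optimal primal solution of polynomial support can be found in polynomial time.

\begin{proof}[Proof of the running time in Theorem \ref{thm:ratios}]
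The dual minimizes $\sum_u\alpha_u+\sum_{i,b}\beta_{i,b}$ over $\alpha\ge0$ and real $\beta$, subject to
\[
\beta_{i,b}\ge r_i(b)\sum_{u\in U}(w_{u,b}-\alpha_u)\,\rho_u(\bm e)\qquad\text{for all }i,\ b\text{ and }\bm e\in\cC_b.
\]
To separate, fix $b$ and give the edge $e=(u,b)$ the reward $c_e:=w_{u,b}-\alpha_u$. We must find a string of length at most $\ell_b$ which maximizes the expected reward of its first active edge. We use the dynamic program of \cite{PGR,BGMS}. If $e$ immediately precedes $f$, then swapping them changes the value by $q\,p_ep_f(c_f-c_e)$, where $q$ is the probability that all earlier entries are inactive. So some optimal string has non-increasing rewards. Number the edges so that $c_1\ge\dots\ge c_m$, and let $D(j,\ell)$ be the best value attainable with at most $\ell$ of the edges $j,\dots,m$. Then $D(m+1,\ell)=D(j,0)=0$, and
\[
D(j,\ell)=\max\big\{D(j+1,\ell),\ p_jc_j+(1-p_j)\,D(j+1,\ell-1)\big\}.
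\]
We may assume $\ell_b\le m$, so this finds an optimal string with $O(m^2)$ arithmetic operations.
\end{proof}

The same proof applies to any constraints for which this single-vertex problem can be solved in polynomial time.

\begin{remark}\label{rem:oracle}
A membership oracle for a downward-closed constraint does not suffice, contrary to Theorems 7.1 and 8.1 in the arXiv version of \cite{BM}. Take one online vertex with $m=k^2$ edges, each of weight $1$ and probability $1/m$. Let $S$ contain each edge independently with probability $1/2$. Allow a string if it has length at most $k$ or all its entries lie in $S$. Probing all of $S$ gives expected weight $1-(1-\frac1{2m})^m\ge1-e^{-1/2}$.

Now consider an algorithm which makes at most $Q$ membership queries. With $m$ more queries, we may assume that it tests its string before each probe. Until some query longer than $k$ is answered ``yes'', it behaves as it would under patience $k$, and that behaviour is independent of $S$. A fixed string longer than $k$ lies in $S$ with probability at most $2^{-k}$. So the algorithm makes more than $k$ probes with probability at most $(Q+m)2^{-k}$, and its expected weight is at most $1/k+(Q+m)2^{-k}$. This tends to $0$ for polynomial $Q$, so polynomially many queries cannot give a constant ratio. The inequalities of Theorems \ref{thm:main} and \ref{thm:ratios} are unaffected.
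\end{remark}

\section{Conclusion and Open Problems}

From the viewpoint of one online vertex, every committal algorithm draws a string independently of that vertex's edge states, and probes it until the first success. This is all that \ref{LP} asks for. The only non-elementary tool left in Theorem \ref{thm:ratios} is the ellipsoid method, which is needed solely for the running time. We do not know whether, under patience constraints, \ref{LP} has an equivalent formulation of polynomial size.

\end{document}
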